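# Thermal Casimir attraction of doped graphene beyond the one-loop approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermal Casimir force between graphene and a parallel ideal conductor, treating the Coulomb interaction of the electrons exactly. We prove that at large separation $a$ the attraction is at least the Drude value $\zeta(3)k_BT/(8\pi a^3)$, up to a relative error $O(1/\ln a)$. This holds at every positive temperature and for any coupling, doping and mass gap. No symmetry, decay of correlations or conducting behavior is assumed. If an arbitrarily small density of frozen charges fills the space behind the sheet, the averaged fluctuation force is asymptotically equal to the Drude value. Both statements remain true for the static TM term when the sheet is coupled to the quantized radiation field.

## I. Introduction

Although graphene is one atom thick, its thermal Casimir interaction is as strong as that of a bulk metal. Gómez-Santos [1] found this for two sheets. Fialkovsky, Marachevsky and Vassilevich [2] inserted the one-loop polarization tensor of the Dirac model into the Lifshitz formula for a sheet facing an ideal conductor. For any mass gap $m$ and chemical potential $\mu$, they obtained at large separations the Drude free energy and pressure

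$$
\mathcal F_D=-\frac{\zeta(3)T}{16\pi a^2},\qquad P_D=\partial_a\mathcal F_D=\frac{\zeta(3)T}{8\pi a^3}. \tag{1}
$$

This contribution comes from the static transverse magnetic (TM) mode. The calculation was later developed for gapped, doped and supported samples [3,4], and the thermal effect has been observed [5]. Experimental samples are doped; Ref. [6], for example, estimates $\mu=0.165$ eV.

These calculations keep only the quadratic, one-loop part of the effective action. The effective coupling in graphene is $e^2/\hbar v_F\approx2.2$, so this truncation is uncontrolled. At zero temperature, many-body corrections even change the distance dependence of the force [7]. For bulk conductors, Eq. (1) has been derived from microscopic plasma models [8,9]. The most complete derivation, by Buenzli and Martin [9], includes quantum charges and photons. It assumes that the plates screen, and it uses resummed Mayer series whose convergence is not established.

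Here we obtain nonperturbative results for the interacting electrons on the honeycomb lattice. Let $P$ be the attractive pressure, $P_{\rm fl}$ its fluctuation part, and $P_0$ the zero-frequency TM term. Our main result is that, for any $T>0$, coupling, filling and gap,

$$
P\ \ge\ P_{\rm fl}\ \ge\ P_0\ \ge\ P_D\Big(1-\frac{C}{\ln a}\Big). \tag{2}
$$

Thus no correlation effect, such as a Mott or excitonic gap or charge order, can make the sheet respond as a dielectric at large distances. If frozen random charges of any positive volume density lie behind the sheet, the disorder average obeys the two-sided estimate

$$
\mathbb E P_{\rm fl}=P_D\Big[1+O\big(a^{-1/2}\ln^{3/2}a\big)\Big]. \tag{3}
$$

The model is defined in Sec. II. In Sec. III we derive two estimates on the electron dynamics. Equations (2) and (3) are proved in Secs. IV A and IV B for the instantaneous Coulomb interaction. Transverse photons are added in Sec. IV C.

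We use Gaussian units in which $\hbar$, $k_B$, the particle charge and the bond length equal one. We write $\beta=1/T$ and $\ell=\ln a$.

## II. The lattice model

The sheet lies at $z=0$ and the grounded conductor at $z=a$. The Coulomb kernel in the sheet and its Fourier transform are

$$
G(r)=\frac1r-\frac1{\sqrt{r^2+4a^2}},\qquad \hat G(q)=\frac{2\pi}{q}\big(1-e^{-2qa}\big). \tag{4}
$$

We take a periodic sample of area $\mathcal A$ and periodize all kernels. The lateral size is sent to infinity first. Estimates are meant for large $a$, and for all periods exceeding a value that may depend on $a$.

An index $i$ labels a site $x_i$ and a spin, and $w$ is the area per orbital. Put $n_i=c_i^\dagger c_i$ and $\rho_i=n_i-\nu$. The background $\nu\in(0,1)$ is arbitrary, with $\nu=1/2$ for undoped graphene. A bond $b=(j,l)$ is an ordered pair of distinct orbitals at distance at most $R$. We write $B_b=c_j^\dagger c_l$, and $\nabla_bF=F_j-F_l$ for a function $F$ of the orbitals. The Hamiltonian is

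$$
H=K+\frac12\sum_{i,j}U_{ij}\rho_i\rho_j+\sum_i(\epsilon_i+v_i)\rho_i,\qquad K=\sum_bJ_bB_b . \tag{5}
$$

Its parameters are restricted only as follows.

- The hopping matrix $J$ is Hermitian with bounded entries.
- The energies $\epsilon_i$ are bounded. They include $-\mu$, the mass term $\pm m$, and any bounded disorder.
- $U$ is real and symmetric with bounded entries, $U_{ii}=0$, and $U_{ij}=G(x_i-x_j)$ for $|x_i-x_j|>R$. This allows any Hubbard term.
- The separation enters only through the image term of $G$, whose diagonal part is included in $\epsilon_i$ and in an additive constant.

Constants $C$ depend on $T,\nu,R$, on these bounds, and on the disorder parameters below, but never on $a$ or $\mathcal A$. Brackets denote the grand canonical Gibbs average.

We have $G\le C\min(r^{-1},a^2r^{-3})$, $|\nabla G|\le C\min(r^{-2},a^2r^{-4})$ and $|\nabla^2G|\le Cr^{-3}$. Writing $\nabla_bU_i=U_{ji}-U_{li}$, we obtain

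$$
\sum_iU_{ik}^2\le C\ell,\quad \sum_i|\nabla_bU_i|\le C\ell,\quad \sum_b|\nabla_bU_i|\le C\ell,\quad \sum_b|\nabla_b\nabla_{b'}U|\le C. \tag{6}
$$

The potential $v_i$ describes frozen charges and vanishes except in Sec. IV B. There we take Gaussian random charges, as in Ref. [10], with areal density $n_2$ in the plane $z=-d<0$ and volume density $n_3$ behind that plane. For $z\ge0$ their field equals that of a surface density $\xi(y)$ on $z=0$, with spectrum

$$
S(q)=e^{-2qd}\Big(n_2+\frac{n_3}{2q}\Big). \tag{7}
$$

The single mode $q=0$ is given any fixed positive variance. Then $v_i=\int G(x_i-y)\xi(y)\,d^2y$.

We need a stability bound, which follows from Onsager's smearing argument. Spread each $\rho_i$ over a sphere of radius $r_0=\min(1,d)/3$, taking $r_0=1/3$ if $\xi=0$. Replace $\xi$ by the equivalent density on $z=-r_0$. By Newton's theorem, only bounded short-range terms change. Positivity of the electrostatic energy then gives

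$$
\sum_{i,j}U_{ij}\rho_i\rho_j+\sum_iv_i\rho_i\ \ge\ -\mathcal A\,(C+\mathcal E). \tag{8}
$$

Here $\mathcal E$ is the energy per unit area of the displaced frozen density. It vanishes for $\xi=0$. In general,

$$
\mathbb E\mathcal E\le C\int_0^\infty dq\,\min(1,qa)\,e^{2qr_0}S(q)\le C\ell .
$$

Up to sign, the charge density induced at the point $s$ of the conductor is

$$
\sigma_s=\sum_ip(x_i-s)\rho_i+\int p(y-s)\xi(y)\,d^2y,\qquad p(y)=\frac{a}{2\pi(y^2+a^2)^{3/2}} . \tag{9}
$$

The pressure is the Maxwell stress $P=2\pi\overline{\langle\sigma_s^2\rangle}$, where the bar averages over $s$. Since $\hat p=e^{-qa}$ and $\partial_a\hat G=4\pi\hat p^2$, for $\xi=0$ it equals $\partial_a\mathcal F$, with $\mathcal F$ the free energy per unit area. We split $P=P_{\rm st}+P_{\rm fl}$ and define

$$
P_{\rm st}=2\pi\overline{\langle\sigma_s\rangle^2},\qquad P_{\rm fl}=2\pi\overline{\operatorname{Var}\sigma_s},\qquad P_0=2\pi\overline{D_s}, \tag{10}
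$$

where

$$
D_s=T\int_0^\beta d\tau\,\langle e^{\tau H}\sigma_se^{-\tau H}\sigma_s\rangle-\langle\sigma_s\rangle^2 .
$$

The term $P_{\rm st}$ is the ordinary electrostatic force. In the one-loop approximation, $P_0$ becomes the derivative of the term $\mathcal F_{0\rm TM}$ of Ref. [2].

In the eigenbasis of $H$, the inequality $1\le x\coth x\le1+x^2/3$ gives

$$
0\le\operatorname{Var}\sigma_s-D_s\le\frac\beta{12}\langle[\sigma_s,[H,\sigma_s]]\rangle\le C\sum_b|\nabla_bp|^2\le Ca^{-4}. \tag{11}
$$

Finally, let $h$ solve $G*h=p$. Then

$$
\hat h(q)=\frac{q}{4\pi\sinh qa},\qquad \kappa\equiv\int hp\,d^2y=\frac{\zeta(3)}{16\pi^2a^3},\qquad P_D=2\pi T\kappa . \tag{12}
$$

The function $a^3h(ay)$ is a fixed Schwartz function of $y$. It is nonnegative, because $q/\sinh q=\prod_{n\ge1}(1+q^2/\pi^2n^2)^{-1}$ and each factor has a positive inverse transform. For fixed $s$, set $p_i=p(x_i-s)$ and $h_i=w\,h(x_i-s)$. Then

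$$
0\le h_i\le Ca^{-3},\quad \sum_ih_i\le\frac Ca,\quad |\nabla_bp|\le Ca^{-3},\quad \sum_ih_ip_i=\kappa+O(a^{-4}). \tag{13}
$$

The discretization errors $r_k=\sum_iU_{ki}h_i-p_k$ and $r(y)=\sum_iG(x_i-y)h_i-p(y-s)$ obey

$$
\max_k|r_k|\le C\ell a^{-3},\qquad \sum_k|r_k|+\int|r(y)|\,d^2y\le C\ell/a. \tag{14}
$$

The same bounds hold with $|U|$ in place of $U$. Indeed, the error in one lattice cell is bounded by the local maximum of $|\nabla G|h+G|\nabla h|$, while the cells within a fixed distance of the singularity contribute $O(h)$. Away from the singularity, the lattice sums of $|\nabla G|$ and $G$ are $O(\ell)$ and $O(a)$.

## III. Spectral weight and exchange relations

Write $O(t)=e^{iHt}Oe^{-iHt}$. The equation of motion is

$$
i\dot c_i=\phi_ic_i+\sum_jJ_{ij}c_j,\qquad \phi_i=\sum_jU_{ij}\rho_j+\epsilon_i+v_i, \tag{15}
$$

and $\phi_i$ commutes with $c_i$.

### A. Width of the local spectrum

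The local density of states $N_i$ is the probability measure defined by $\langle\{c_i(t),c_i^\dagger\}\rangle=\int e^{-i\omega t}N_i(d\omega)$. Put $\omega_i=\int|\omega|N_i(d\omega)$, and let $\bar\omega$ be its average over the orbitals.

In equilibrium, $\langle c_i^\dagger c_i(t)\rangle=\int e^{-i\omega t}n_F(\omega)N_i(d\omega)$ with $n_F=(e^{\beta\omega}+1)^{-1}$. Differentiating both relations at $t=0$ and using (15), we find

$$
\langle\phi_i\rangle=\int\omega\,N_i(d\omega),\qquad \langle\rho_i\phi_i\rangle=\int\omega\,(n_F(\omega)-\nu)\,N_i(d\omega)+O(1).
$$

For either sign of $\omega$ one has $\omega(n_F-\nu)\le T-\min(\nu,1-\nu)|\omega|$. We sum over $i$ and bound $\sum_i\rho_i\phi_i$ from below by (8). This gives

$$
\bar\omega\le C(1+\mathcal E),\qquad |\langle\phi_i\rangle|\le\omega_i . \tag{16}
$$

### B. Exchange of distant electrons

The Coulomb kernel is not summable, so the usual locality bounds [11] are not uniform in $a$. We show that its nonsummable effect is an explicit phase, up to logarithmic errors.

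We use the following elementary fact. If $\dot Y=iA(t)Y+iYA'(t)+F(t)$ with $A,A'$ self-adjoint, then $\|Y(t)\|\le\|Y(0)\|+\int_0^t\|F\|$. We take $t\ge0$; negative times are treated in the same way. Charge conservation gives, for $n(F)=\sum_iF_in_i$,

$$
\frac d{dt}n(F)=-i\sum_bJ_b\,(\nabla_bF)\,B_b . \tag{17}
$$

Write $c^+=c^\dagger$ and $c^-=c$. Fix $O=c_k^{\eta}$ with $\eta=\pm1$, so that $[n_i,O]=\eta\delta_{ik}O$. Define $Y_b(t)=[B_b(t),O]$ and $u(t)=\sum_b\|Y_b(t)\|$.

We have $[H-K,B_b]=\Phi_bB_b$, where $\Phi_b=\sum_i(\nabla_bU_i)n_i+\text{const}$ is self-adjoint. Let $K_b$ contain the terms of $K$ that share an orbital with $b$. With all operators except $O$ taken at time $t$,

$$
\dot Y_b=i\Phi_bY_b+i[K_b,Y_b]+i[\Phi_b,O]B_b-i[B_b,[K_b,O]] .
$$

The first two terms preserve the norm. The last term, summed over $b$, is at most $Cu$. For the third term, Eqs. (17) and (6) give

$$
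\sum_b\|[\Phi_b(t),O]\|\le\sum_b|\nabla_bU_k|+C\int_0^t\sum_{b,b'}|\nabla_b\nabla_{b'}U|\,\|Y_{b'}\|\le C\ell+C\int_0^tu .
$$

Since $u(0)\le C$, Gronwall's inequality yields

$$
u(t)\le C\ell\,e^{C|t|}. \tag{18}
$$

Applying (17) to $\phi_i$, and using (6) and (18), we get

$$
[\phi_i(t),O]=\eta U_{ik}O+E_i(t),\qquad \sum_i\|E_i(t)\|\le C\ell^2e^{C|t|}. \tag{19}
$$

Now put $\theta_i=e^{-i\eta U_{ik}t}$ and $R_i=c_i(t)O+\theta_iOc_i(t)$. By (15) and (19), the terms proportional to $U_{ik}$ cancel in the derivative, leaving

$$
\dot R_i=-i\phi_iR_i-i\sum_jJ_{ij}R_j+i\theta_iE_ic_i-i\sum_jJ_{ij}(\theta_i-\theta_j)\,Oc_j .
$$

The last term, summed in norm over $i$, is at most $C\ell|t|$ by (6). Also $\sum_i\|R_i(0)\|\le1$. We apply Gronwall's inequality again, translate in time and take adjoints. For all $\eta,\eta'=\pm1$ and all $k$, the result is

$$
\sum_i\Big\|c_i^{\eta}(t)\,c_k^{\eta'}(t')+e^{i\eta\eta'U_{ik}(t-t')}\,c_k^{\eta'}(t')\,c_i^{\eta}(t)\Big\|\le C\ell^2e^{C|t-t'|}. \tag{20}
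$$

## IV. Pressure and free energy

### A. High temperature limit

Let $\xi=0$, fix $T$ and let $a$ grow. We construct an operator $\Gamma$ with $\langle\Gamma\rangle=0$ and use the Cramér–Rao type inequality

$$
\operatorname{Var}\sigma_s\ge2T\operatorname{Re}\langle\sigma_s\Gamma\rangle-T^2\langle\Gamma^\dagger\Gamma\rangle . \tag{21}
$$

It expresses the positivity of $\langle A^\dagger A\rangle$ for $A=\sigma_s-\langle\sigma_s\rangle-T\Gamma$.

The operator $\Gamma$ will describe the addition and removal of electrons with spatial profile $h$. To control imaginary-time evolution, we smear in real time with

$$
f(t)=\frac{\mathcal N}{\delta}\Big(\frac{\sin(t/\delta)}{t/\delta}\Big)^4e^{-t^2},\qquad \delta=\frac{16\beta}{\ell}\le1 .
$$

The factor $\mathcal N$, fixed by $\int f=1$, is bounded uniformly in $\delta$. The function $f$ is entire, and it is even and nonnegative on the real axis. It satisfies

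$$
\int|t|f\,dt\le C\delta,\qquad |f(t-i\beta)|\le C\delta^{-1}e^{4\beta/\delta}e^{-t^2}. \tag{22}
$$

For real $\lambda$, define $\psi_k^\lambda=\int f(t)e^{-i\lambda t}c_k(t)\,dt$ and

$$
g_k^\lambda=\iint dt'dt''\,e^{i\lambda(t'-t'')}\big[f(t')+f(t'-i\beta)\big]
\big[f(t''-i\beta)\,c_k^\dagger(t')c_k(t'')-f(t'')\,c_k(t'')c_k^\dagger(t')\big]. \tag{23}
$$

Write $\psi=\psi_k^\lambda$ and $\widetilde A=e^{-\beta H}Ae^{\beta H}$. Shifting the integration contours shows that

$$
g_k^\lambda=\widetilde{\psi^\dagger\psi}+e^{\beta\lambda}\psi^\dagger\widetilde\psi-e^{-\beta\lambda}\psi\,\widetilde{\psi^\dagger}-\psi\psi^\dagger .
$$

The Kubo–Martin–Schwinger (KMS) condition $\langle AA'\rangle=\langle A'\widetilde A\rangle$ then gives, for every operator $O$,

$$
\langle Og_k^\lambda\rangle=\langle\{\psi^\dagger,[\psi,O]\}\rangle+(e^{\beta\lambda}-1)\langle\psi O\psi^\dagger\rangle+(1-e^{-\beta\lambda})\langle\psi^\dagger O\psi\rangle . \tag{24}
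$$

From now on an omitted superscript means $\lambda=0$, and $g_k'=\partial_\lambda g_k^\lambda|_{\lambda=0}$. We choose $\Gamma=\sum_kh_kg_k$. Taking $O=1$ in (24) shows that $\langle\Gamma\rangle=0$.

We also need $X_i=\{\psi_i,\psi_i^\dagger\}$. The Hermitian operators $\psi_i+\psi_i^\dagger$ and $i(\psi_i-\psi_i^\dagger)$ are averages of operators of norm one, and $X_i$ is half the sum of their squares. Hence $0\le X_i\le1$. Moreover, $1-\hat f(\omega)^2\le2|\omega|\int|t|f\,dt$, so

$$
\langle X_i\rangle=\int\hat f(\omega)^2N_i(d\omega)\ge1-C\delta\,\omega_i . \tag{25}
$$

**The first term of (21).** We have $[c_i,\sigma_s]=p_ic_i$. Equations (17), (18) and (13) therefore give

$$
\|[c_i(t),\sigma_s]-p_ic_i(t)\|\le C\ell a^{-3}e^{C|t|}.
$$

Integrate this against $f$ and insert it in (24) with $\lambda=0$ and $O=\sigma_s$. By (13) and (25),

$$
\operatorname{Re}\langle\sigma_s\Gamma\rangle\ge\sum_ih_ip_i\langle X_i\rangle-C\ell a^{-4}\ge\kappa-C\delta\sum_ih_ip_i\omega_i-C\ell a^{-4}. \tag{26}
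$$

**The second term of (21).** Write $A_{ik}\approx A'_{ik}$ if, for every $k$,

$$
\sum_i\|A_{ik}-A'_{ik}\|\le CM,\qquad M=\ell^2\delta^{-2}e^{8\beta/\delta}\le C\ell^4\sqrt a .
$$

By (22), this is the error produced when (20) is integrated against the weights in (23) and further factors $f$. The Gaussian tails absorb $e^{C|t-t'|}$ and any fixed powers of the times.

Move $c_i^\dagger(t)$ through either product in (23), using (20) twice. The resulting phase is $e^{-iU_{ik}(t'-t'')}$, which does not depend on $t$. Thus $\psi_i^\dagger g_k\approx g_k^{-U_{ik}}\psi_i^\dagger$. Expanding to first order in $U_{ik}$ and using $\sum_iU_{ik}^2\le C\ell$, we obtain

$$
[g_k,\psi_i^\dagger]\approx U_{ik}\,g_k'\,\psi_i^\dagger . \tag{27}
$$

The same reasoning permits a simplification. Take two smeared monomials attached to $i$ and $k$, at least one of them even. By (20), their commutator is proportional to $U_{ik}$ up to a summable remainder. Multiplied by a further factor $U_{ik}$, it is therefore $\approx0$.

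Equation (24) at $\lambda=0$, after complex conjugation, gives $\langle g_i^\dagger g_k\rangle=\langle\{\psi_i,[g_k,\psi_i^\dagger]\}\rangle$. Consequently,

$$
\begin{aligned}
\langle g_i^\dagger g_k\rangle&\approx U_{ik}\langle\{\psi_i,g_k'\psi_i^\dagger\}\rangle\approx U_{ik}\langle X_ig_k'\rangle\\
&\approx\beta U_{ik}\,\langle\psi_kX_i\psi_k^\dagger+\psi_k^\dagger X_i\psi_k\rangle .
\end{aligned} \tag{28}
$$

In the last step we differentiated (24) in $\lambda$ with $O=X_i$. The derivative of its first term contains a commutator with $X_i$ and drops out by the simplification above.

The operator in the last bracket lies between $0$ and $X_k\le1$. No information about the correlations of the state is needed to bound it. Using (13) and (14), we find

$$
\langle\Gamma^\dagger\Gamma\rangle\le\beta\sum_{i,k}h_ih_k|U_{ik}|+CMa^{-4}\le\beta\kappa+CMa^{-4}. \tag{29}
$$

Now insert (26) and (29) in (21) and average over $s$. Since $\overline{\sum_ih_ip_i\omega_i}\le C\kappa\bar\omega$, Eqs. (11) and (12) give

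$$
P_0\ge P_D\Big(1-C\,\frac{\bar\omega}{\ell}-C\,\frac{\ell^4}{\sqrt a}\Big).
$$

By (16), $\bar\omega\le C$. This proves (2).

Integrating $P=\partial_a\mathcal F\ge0$ and using Fatou's lemma, we obtain the bound on the interaction free energy:

$$
\limsup_{a'\to\infty}\ \limsup_{\mathcal A\to\infty}\ \big[\mathcal F(a)-\mathcal F(a')\big]\le-\frac{\zeta(3)T}{16\pi a^2}\Big(1-\frac C{\ln a}\Big). \tag{30}
$$

The coefficient in (2) cannot be raised. For the undoped sheet, the opposite inequality follows from a standard positivity argument [12], which we recall. Take $\nu=1/2$, $\epsilon_i=0$, and real spin-independent hopping between the sublattices. Take an interaction $\frac12Q\cdot WQ$, where $Q_x=\rho_{x\uparrow}+\rho_{x\downarrow}$ and the matrix $W$ is bounded below by a positive constant.

After a Hubbard–Stratonovich transformation, the two spin traces are real and equal. A shift $Q\to Q+j$ only inserts a phase, so it cannot increase the partition function. At second order along $j=W^{-1}p$, this gives $\beta D_s\le p\cdot W^{-1}p$. By (13) and (14), the right side is $\kappa+O(\ell^2a^{-4})$. Doping destroys this positivity, and the proof of (2) does not use it.

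### B. Frozen charges

Weak disorder supplies an upper bound at any doping. We use Gaussian integration by parts, as Schwartz and Soffer did for random-field magnets [13]. Terms that vanish as $\mathcal A\to\infty$ are omitted.

Shift $\xi$ by $\vartheta\,h(\cdot-s)$. Since $G*h=p$, this adds $\vartheta\sigma_s$ to $H$, up to a constant. It also adds $\vartheta\kappa$ to $\sigma_s$. Hence $\partial_\vartheta\langle\sigma_s\rangle=\kappa-\beta D_s$ at $\vartheta=0$. Integration by parts gives the exact relation

$$
\beta\,\mathbb ED_s=\kappa-\mathbb E\big[Z_s\langle\sigma_s\rangle\big]. \tag{31}
$$

Here $Z_s=\int\xi\,S^{-1}h(\cdot-s)$ is a centered Gaussian variable with variance

$$
\gamma^2=\int\frac{d^2q}{(2\pi)^2}\frac{\hat h(q)^2}{S(q)},
$$

which is finite for $a>d$. By the Cauchy–Schwarz inequality,

$$
|\mathbb EP_0-P_D|\le T\gamma\sqrt{2\pi\,\mathbb EP_{\rm st}} . \tag{32}
$$

For a layer of impurities ($n_3=0$, $n_2>0$), one finds $\gamma^2=3\zeta(3)[1+O(d/a)]/(64\pi^3n_2a^4)$. Use $P\ge P_{\rm st}+P_0$ and minimize over $\mathbb EP_{\rm st}$. In physical units,

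$$
\mathbb EP\ge P_D\Big[1-\frac{3k_BT}{16\pi e^2n_2\,a}\big(1+O(d/a)\big)\Big]. \tag{33}
$$

No parameter of the electron system enters this bound. For $n_2=10^{11}\,{\rm cm}^{-2}$ and $T=300$ K, the correction is about $1.1\,{\rm nm}/a$.

Now let $n_3>0$, so that $\gamma\le Ca^{-5/2}$. The definitions of $r_k$ and $r(y)$ give the identity

$$
\sigma_s=\sum_ih_i(\phi_i-\epsilon_i)-\sum_kr_k\rho_k-\int r(y)\xi(y)\,d^2y .
$$

By (16), $\mathbb E\bar\omega\le C\ell$, and by (7), $\mathbb E\xi(y)^2\le C$. Equations (13), (14) and (16) then imply

$$
\overline{\mathbb E|\langle\sigma_s\rangle|}\le C\ell/a .
$$

Directly from (9), we also have $\mathbb E\langle\sigma_s\rangle^2\le C$.

Split the expectation in (31) at $|Z_s|=\gamma\sqrt{8\ell}$. Below this value, use the first bound. Above it, use the second bound, the Cauchy–Schwarz inequality, and the Gaussian tail estimate $\mathbb E[Z_s^2;|Z_s|>\gamma\sqrt{8\ell}]\le C\gamma^2a^{-2}$. The result is

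$$
|\mathbb EP_0-P_D|\le C\gamma\,\ell^{3/2}/a\le C\ell^{3/2}a^{-7/2}.
$$

Together with (11), this proves (3).

### C. Transverse photons

Add the Hamiltonian of the transverse field in the half-space $z<a$, in the Coulomb gauge and with a Gaussian ultraviolet cutoff. Include in $B_b$ the factor $e^{iA_b}$, where $A_b$ is the Peierls phase of the bond. Since $K$ is a bounded perturbation, the thermal state exists and satisfies the KMS condition [14].

The quantity $P_0$ is now the zero-frequency TM term of the exact pressure. Outside Sec. III B, our estimates for $P_0$ use only the KMS condition and the boundedness of the hopping terms. It remains to check (18)–(20).

The field equation has the solution

$$
A_b(t)=A_b^{\rm free}(t)+\sum_{b'}\int_0^t\Delta_{bb'}(t-t')J_{b'}B_{b'}(t')\,dt',\qquad \Delta_{bb'}(t)=[A_b^{\rm free}(t),A_{b'}].
$$

The kernels $\Delta$ and $\dot\Delta$ are bond integrals of the free commutator function minus its mirror image. In momentum space, that function is the transverse projector times the Gaussian cutoff, multiplied by $\sin(ckt)/k$ or $\cos(ckt)$.

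These last two factors are smooth functions of the vector $\mathbf k$, while the projector has a kernel decaying as $|x|^{-3}$. Both kernels are therefore bounded by $C(1+|t|)^n(1+|x|)^{-3}$ for some fixed $n$. This is summable over the sheet, uniformly in $a$. Since $A_b^{\rm free}(t)$ commutes with $O$,

$$
\sum_b\Big(\|[A_b(t),O]\|+\|[\dot A_b(t),O]\|\Big)\le C\int_0^t(1+t-t')^nu(t')\,dt' . \tag{34}
$$

In the equation for $Y_b$, the operator $\Phi_b$ acquires the self-adjoint term $\dot A_b+\text{const}$. Its commutator with $O$ is controlled by (34), so Gronwall's inequality again gives (18). Equation (17) keeps its form, and (19) follows as before.

In the equation for $R_i$, the hopping coefficients acquire unitary factors. The new source terms are bounded by $C\|[A_b(t),O]\|$, which (34) also controls. Thus (20) holds. The last inequality in (2), and Eq. (3) with $P_0$ in place of $P_{\rm fl}$, remain true with retardation.

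## V. Conclusions

For electrons with the full Coulomb interaction, the Drude pressure is an asymptotic lower bound on the attraction between graphene and an ideal conductor. The bound holds at every positive temperature, coupling, doping and gap. With arbitrarily weak bulk charge disorder, the Drude pressure is the exact asymptotics of the averaged fluctuation force.

The results have three limitations.

- For a clean doped sheet we prove only the lower bound.
- With photons included, we control the static TM term. We do not estimate the transverse electric term or the nonzero frequencies.
- The constant in (2) is not evaluated, so that bound does not locate the onset of the thermal regime. The leading correction in (33) is explicit.

We close with a comparison to earlier work. References [1–4] obtain (1) from a truncated response function, and Refs. [8,9] obtain it for plates assumed to screen. Here the required screening follows from the Hamiltonian.

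Bounding fluctuations by adding and removing particles goes back to Ginibre [15] and was extended to classical Gibbs processes in Ref. [16]. Lower bounds on fluctuations in quantum systems with finite-range interactions appear in Refs. [17,18]. Time-smeared jump operators are familiar from quantum Gibbs samplers [19]. Those fluctuation bounds concern short-range forces and unspecified constants, whereas the Casimir amplitude needs the sharp constant for a nonsummable interaction. The exchange relation (20) and the estimate (28) provide it.

## References

[1] G. Gómez-Santos, Phys. Rev. B **80**, 245424 (2009).

[2] I. V. Fialkovsky, V. N. Marachevsky and D. V. Vassilevich, Phys. Rev. B **84**, 035446 (2011); arXiv:1102.1757.

[3] M. Bordag, G. L. Klimchitskaya and V. M. Mostepanenko, Phys. Rev. B **86**, 165429 (2012).

[4] G. Bimonte, G. L. Klimchitskaya and V. M. Mostepanenko, Phys. Rev. B **96**, 115430 (2017).

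[5] M. Liu, Y. Zhang, G. L. Klimchitskaya, V. M. Mostepanenko and U. Mohideen, Phys. Rev. Lett. **126**, 206802 (2021).

[6] T. U. Ngai *et al.*, arXiv:2610.21437.

[7] J. F. Dobson, T. Gould and G. Vignale, Phys. Rev. X **4**, 021040 (2014).

[8] B. Jancovici and L. Šamaj, Europhys. Lett. **72**, 35 (2005).

[9] P. R. Buenzli and Ph. A. Martin, Phys. Rev. E **77**, 011114 (2008).

[10] A. Naji, D. S. Dean, J. Sarabadani, R. R. Horgan and R. Podgornik, Phys. Rev. Lett. **104**, 060601 (2010).

[11] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[12] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990); R. Brower, C. Rebbi and D. Schaich, arXiv:1204.5424.

[13] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[14] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 5.4.1.

[15] J. Ginibre, Phys. Lett. A **24**, 223 (1967).

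[16] D. Dereudre and D. Flimmel, *Non-hyperuniformity of Gibbs point processes with short-range interactions*, J. Appl. Probab. (2024).

[17] A. Anshu, S. Arunachalam, T. Kuwahara and M. Soleimanifar, Nat. Phys. **17**, 931 (2021).

[18] *Volume-Independent Strong Convexity of Quantum Log-Partition Functions*, arXiv:2612.44463.

[19] C.-F. Chen, M. J. Kastoryano and A. Gilyén, arXiv:2311.09207.
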